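\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Xcal}{{\mathcal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the recovery theorem for monotone processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Larsson characterizes the nondecreasing lattice-valued processes
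that are conditional infima of their final values. We prove it in three short
steps, directly from the definitions. The existence, regularization, and
optional stopping theorems for conditional infima, on which the original proof
rests, are not needed. As a result, three hypotheses can be dropped:
right-continuity of the filtration, measurability of countable infima, and the
existence of a strictly increasing real function on the lattice.
\end{abstract}

\section{Introduction}

Toss a fair coin $T\ge1$ times, and let $U_t$ be the number of heads in the
first $t$ tosses. The remaining tosses may all be tails, so $U_t$ is the best
lower bound on $U_T$ that can be guaranteed at time $t$. Now condition on the
event that some head occurs. Then $U_0=0$ is no longer the best bound, since
one knows from the outset that $U_T\ge1$. In the first case the process can be
recovered from its final value; in the second a sure improvement stands in the
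way.

\citet[Theorem~2.12]{L:18} shows that sure improvements are the only obstacle,
in continuous time and for processes with values in a complete lattice. This
recovery theorem underlies his results on running maxima, local times, and
convex hulls. His proof first develops a theory of the conditional infimum
$\bigwedge[X\mid\Fcal_t]$, the greatest $\Fcal_t$-measurable lower bound on an
arbitrary random element $X$. It is constructed by maximizing the expectation
of a strictly increasing function (Lemma~2.5 there), shown to be continuous
along decreasing $\sigma$-algebras (Lemma~2.8), and given a right-continuous
version (Lemma~2.9). An optional stopping theorem is then obtained by passing
to the limit from finitely valued stopping times (Lemma~2.10).

The purpose of this note is to prove the recovery theorem without this theory.
Nothing has to be constructed or regularized, because the only candidate for
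the conditional infimum is the given process $U$, which is already
right-continuous. It suffices to compare $U$ with one lower bound at a time. A
bound known at a stopping time is still known at all later rational times, and
this makes it unnecessary to form a conditional infimum at a stopping time. We
also run the cycle of implications in the opposite direction, so that the
exceptional event in the third condition is handled within the same comparison.

For real random variables, conditional infima and the associated analogues of
martingales were studied by \citet{BCJ:03} and \citet{EM:08}; see also
\citet{CL:24} for stopping theorems. Moving from a stopping time to a later
rational time is a standard device. It is used for sticky processes by
\citet[Lemma~3.1]{BPS:15}, who follow \citet{GRS:08}, and by
\citet[Lemma~2.1]{RS:18}. The first step of our proof is an order-theoretic
form of their argument. The other two steps adapt two localizations from
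Larsson's proof, namely setting a bound or a stopping time equal to infinity
off an event. We are not aware of an earlier proof of the theorem other than
Larsson's. None of the results just mentioned is used below.

Section~\ref{S:CI} contains the theorem and its proof.
Section~\ref{S:further} gives examples of settings that are covered by the
weaker hypotheses.

\subsection{Remarks on notation}

We fix a probability space $(\Omega,\Fcal,\P)$ and a filtration
$(\Fcal_t)_{t\ge0}$, which need be neither complete nor right-continuous.
Stopping times take values in $[0,\infty]$, and $\Q_+$ is the set of nonnegative
rationals. A relation between random quantities is said to hold (on $A$) if it
holds at every point (of $A$) outside some nullset. Monotonicity and
right-continuity of processes are meant path by path.

\section{Conditional infimum and recovery} \label{S:CI}

Let $(S,\le)$ be a complete lattice with least element $-\infty$ and greatest
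element $+\infty$. As usual, $x<y$ means that $x\le y$ and $x\ne y$. Let $\Scal$
be a $\sigma$-algebra on $S$ such that
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $\{(x,y)\colon x\le y\}\in\Scal\otimes\Scal$;
\item\label{H2} the map $(x_n)_{n\in\N}\mapsto\sup_n x_n$ is measurable for the
product $\sigma$-algebra.
\end{enumerate}
Thus if $X$, $Y$, and $X_n$, $n\in\N$, are random elements of $S$ measurable for
some $\sigma$-algebra, then so are $X\vee Y$, $\sup_nX_n$, and the event
$\{X\le Y\}$. These assumptions are Larsson's (A1) and half of his (A2). He
requires in addition that countable infima be measurable and, in (A3), that
some measurable map $S\to\R$ be strictly increasing.

\begin{definition} \label{D:cond inf}
Let $X$ be a random element of $S$ and $\Ecal\subseteq\Fcal$ a
$\sigma$-algebra. We write $X'=\bigwedge[X\mid\Ecal]$, and call $X'$ the
\emph{conditional infimum} of $X$ given $\Ecal$, if $X'$ is $\Ecal$-measurable,
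$X'\le X$, and $Z\le X'$ for every $\Ecal$-measurable $Z\le X$.
\end{definition}

Such an $X'$ is clearly unique up to a nullset. We do not assume that it exists;
in condition~\ref{T:1} below, existence is part of the assertion. A
nondecreasing process $U$ is \emph{right-continuous} if $U_t=\inf_{s>t}U_s$ for
all $t\ge0$. By monotonicity, the infimum may be taken over rational $s$.

\begin{theorem}[Recovery of monotone processes] \label{T:main}
Let $U=(U_t)_{t\ge0}$ be an $S$-valued process that is adapted, nondecreasing,
and right-continuous, and put $U_\infty=\sup_{t\ge0}U_t=\sup_{n\in\N}U_n$. Then
the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{T:1} $U_t=\bigwedge[U_\infty\mid\Fcal_t]$ for every $t\ge0$.
\item\label{T:2} If $\tau$ is a stopping time and $Y\le U_\infty$ is an
$\Fcal_\tau$-measurable random element with $U_\tau<Y$ on $\{\tau<\infty\}$,
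then $\P(\tau<\infty)=0$.
\item\label{T:3} If $\tau$ is a stopping time and $Y$ is an
$\Fcal_\tau$-measurable random element with $U_\tau<Y$ on $\{U_\tau<+\infty\}$,
then $\P(Y\le U_\infty\mid\Fcal_\tau)<1$ on $\{U_\tau<+\infty\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Larsson states~\ref{T:1} for a regular version $V$ of the conditional infimum,
that is, an adapted, nondecreasing, right-continuous one. This is the same
condition. Indeed, under~\ref{T:1} the process $U$ is itself a regular version.
Any other regular version $V$ agrees with $U$ at all rational times outside a
single nullset, and hence at all times by right-continuity. Conversely, if $U$
agrees with a regular version, then~\ref{T:1} holds. Theorem~\ref{T:main}
therefore contains \citet[Theorem~2.12]{L:18} in full.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\ref{T:1} $\Rightarrow$ \ref{T:3}: Let $\tau$ and $Y$ be as in~\ref{T:3}, and set
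\[
A=\{\P(Y\le U_\infty\mid\Fcal_\tau)=1\}\in\Fcal_\tau,
\]
so that $Y\le U_\infty$ on $A$. For $q\in\Q_+$, the random element that equals
$Y$ on $A\cap\{\tau\le q\}$ and $-\infty$ elsewhere is an $\Fcal_q$-measurable
lower bound on $U_\infty$. Hence $Y\le U_q$ on $A\cap\{\tau\le q\}$,
by~\ref{T:1}. After discarding countably many nullsets, we obtain
\[
Y\le U_\infty\wedge\inf\{U_q\colon q\in\Q_+,\ q\ge\tau\}=U_\tau
\qquad\text{on $A$.}
\]
The equality holds by right-continuity if $\tau<\infty$, and because
$\inf\emptyset=+\infty$ if $\tau=\infty$. Since $U_\tau<Y$ on
$\{U_\tau<+\infty\}$, the set $A\cap\{U_\tau<+\infty\}$ is null, which
is~\ref{T:3}.

\smallskip
\ref{T:3} $\Rightarrow$ \ref{T:2}: Let $\tau$ and $Y$ be as in~\ref{T:2}, and let
$Y'$ equal $Y$ on $\{\tau<\infty\}$ and $+\infty$ elsewhere. Then $Y'$ is
$\Fcal_\tau$-measurable and $U_\tau<Y'$ on $\{U_\tau<+\infty\}$, so~\ref{T:3}
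applies to $\tau$ and $Y'$. But on the $\Fcal_\tau$-measurable event
$\{\tau<\infty\}$ we have $U_\tau<Y'\le U_\infty$, and therefore both
$U_\tau<+\infty$ and $\P(Y'\le U_\infty\mid\Fcal_\tau)=1$. Thus this event is
null.

\smallskip
\ref{T:2} $\Rightarrow$ \ref{T:1}: Fix $t\ge0$. Certainly $U_t$ is an
$\Fcal_t$-measurable lower bound on $U_\infty$; let $Z$ be another. Define a
stopping time by $\tau=t$ on $\{Z\not\le U_t\}$ and $\tau=\infty$ elsewhere, and
put $Y=U_t\vee Z$. Then $Y$ is measurable for $\Fcal_t\subseteq\Fcal_\tau$, and
satisfies $Y\le U_\infty$ as well as $U_\tau=U_t<Y$ on $\{\tau<\infty\}$.
By~\ref{T:2}, $\P(Z\not\le U_t)=\P(\tau<\infty)=0$. So $U_t$ is the greatest
such lower bound.
\end{proof}

\section{Further examples} \label{S:further}

We end with one example for each hypothesis that was dropped. They play no role
in the proof above.

\begin{example}[Filtrations that are not right-continuous]
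Let $S=[-\infty,\infty]$, and let $\xi$ be uniformly distributed on $\{0,1\}$.
Take $\Fcal_0$ trivial and $\Fcal_t=\sigma(\xi)$ for $t>0$. Then
$\bigwedge[\xi\mid\Fcal_t]$ equals $0$ for $t=0$ and $\xi$ for $t>0$, so it has
no right-continuous version. The regularization lemma of the original proof is
thus false in the generality of Theorem~\ref{T:main}.
\end{example}

\begin{example}[Lexicographic order]
Order $S=[0,1]^2$ lexicographically, and let $\Scal$ consist of the usual Borel
sets. This is a complete lattice, and~\ref{H1} is clear. The supremum of a
sequence $(x_n,y_n)$ is $(x,y)$, where $x=\sup_nx_n$ and
$y=\sup_n y_n\mathbf 1_{\{x_n=x\}}$, which gives~\ref{H2}. Hence
Theorem~\ref{T:main} applies. However, as observed by \citet{D:54}, no map
$\phi\colon S\to\R$ is strictly increasing, since the intervals
$(\phi(x,0),\phi(x,1))$ would form an uncountable disjoint family of nonempty
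open sets.
\end{example}

\begin{example}[Closed sets]
Let $S$ consist of the closed subsets of a separable metric space $\Xcal$,
ordered by inclusion. Let $\Scal$ be the Effros $\sigma$-algebra, generated by
the sets $\{C\colon C\cap V\ne\emptyset\}$ with $V$ open. Given a countable base
of $\Xcal$, we have $C\subseteq D$ exactly when every basic set that meets $C$
also meets $D$. This gives~\ref{H1}. The supremum $\overline{\bigcup_nC_n}$
meets an open set exactly when some $C_n$ does, which gives~\ref{H2}.
Measurability of countable intersections, which \citet[Lemma~6.3]{L:18}
establishes for complete $\sigma$-compact $\Xcal$, need not be checked.
Theorem~\ref{T:main} therefore holds for closed subsets of any separable metric
space.
\end{example}

\end{document}
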